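\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}{\mathfrak{a}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cont}{\mathrm{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Regularity for Robin Problems on Lipschitz Domains]{A Short Proof of
the Regularity of Solutions of Robin Problems on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Nittka's theorem on the $L^p$-regularity and
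H\"older regularity of solutions of elliptic Robin problems with bounded,
measurable coefficients on a Lipschitz domain $\Omega$. By the Hahn--Banach
theorem in $W^{1,1}(\Omega)$, every such problem is a Neumann problem for
another operator of the same class. No interpolation of operators and no
bootstrapping is needed. As an application we obtain the Robin and
Wentzell--Robin semigroups on $\Cont(\overline\Omega)$ without any smoothness
of the coefficients.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to reprove, by a short argument, Nittka's
regularity theorem \cite[Theorem~3.14]{Nit11} for Robin problems on a
Lipschitz domain $\Omega\subset\R^N$.

The theorem concerns a strictly elliptic operator
\[
  Lu=-\Div(A\nabla u+bu)+c\cdot\nabla u+du
\]
with coefficients in $L^\infty(\Omega)$, a function
$\beta\in L^\infty(\partial\Omega)$ of arbitrary sign, and the problem
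\begin{equation}\label{eq:formal}
  \left\{\begin{aligned}
    Lu&=f_0-\Div f&&\text{on }\Omega,\\
    (A\nabla u+bu)\cdot\nu+\beta u&=g+f\cdot\nu&&\text{on }\partial\Omega,
  \end{aligned}\right.
\end{equation}
where $\nu$ is the outer normal. It states that weak solutions are H\"older
continuous up to the boundary if $f_0$, $f$ and $g$ are integrable with
exponents larger than $N/2$, $N$ and $N-1$, respectively. Below these
thresholds it bounds the solution and its trace in Lebesgue spaces.

Section~\ref{sec:prelim} lists the tools, and Section~\ref{sec:elliptic}
contains the proof, which ends with the full statement in
Theorem~\ref{thm:main}. The key observation is that
$w\mapsto\int_{\partial\Omega}\beta w$ is a bounded functional on
$W^{1,1}(\Omega)$, and so equals $\int_\Omega(k_0w+k\cdot\nabla w)$ with
\emph{bounded} $k_0$ and $k$. For $w=uv$ the product rule turns this into three
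lower order terms of the kind that $L$ has anyway. Thus only the Neumann
problem has to be considered. There one change of variables gives the H\"older
estimate and one test function gives the $L^p$-estimate. The only regularity
theorem we quote is the interior estimate of De Giorgi and Nash, in the
textbook form on which \cite{Nit11} also relies.

In \cite{Nit11} the passage from Neumann to Robin conditions goes through
auxiliary coercive problems, complex interpolation of their solution operators
and an induction over exponents. In \cite{Nit13}, which covers quasilinear
equations, Moser's iteration is used instead. Proofs of related results in
Morrey and Campanato spaces are given in \cite{GR01,tEW20}.
Lemma~\ref{lem:absorb} makes these steps unnecessary here. Its closest
precursor is due to Daners \cite{Dan09}, who changes the lower order
coefficients by a smooth vector field in order to make $\beta$ positive; with a
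merely bounded field we remove $\beta$ altogether. Moreover, ter Elst and Wong
\cite{tEW20} estimate the boundary term by applying the $W^{1,1}$ trace
inequality to $uv$, and Nittka \cite{Nit11,Nit13} uses duality to move the
datum $g$ into the interior. The two arguments for the Neumann problem are
classical, and we give them in full. The first is the reflection method of
\cite[Section~2.4.3]{Tro87} and \cite{Nit11,Nit13}. The second uses truncated
powers as in \cite{Mos60,BK79}; see \cite{DD09} for their use in Robin
problems.

Section~\ref{sec:parabolic} is an application and plays no role in the proof of
Theorem~\ref{thm:main}. It shows that $\dot u=-Lu$ is well-posed on
$\Cont(\overline\Omega)$ under Robin and under Wentzell--Robin boundary
conditions. In the second case we do not need the assumption
$b\in W^{1,\infty}$ made in \cite{Nit11}. We do not revisit the results of
\cite{Nit11} on kernels, on $L^p$-contractivity or on holomorphy in
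$\Cont(\overline\Omega)$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N\ge2$ and $\Omega\subset\R^N$ is a bounded open set which near
each boundary point is, up to a rigid motion, the epigraph of a Lipschitz
function. The surface measure is $\sigma$. All functions are real, the
coefficients $A,b,c,d,\beta$ are bounded and measurable, and
$A(x)\xi\cdot\xi\ge\alpha|\xi|^2$ for some $\alpha>0$, all $\xi\in\R^N$ and
almost all $x$. The matrix $A$ need not be symmetric. We write $\|\cdot\|_p$
for the norm of $L^p(\Omega)$ and $p'$ for the dual exponent, and we put
$p^*=Np/(N-p)$ if $p<N$. Constants $C$ and $\gamma$ depend only on the domain,
the coefficients and the exponents.

For $u,v\in H^1(\Omega)$ let
\begin{equation}\label{eq:form}
  \form(u,v)=\int_\Omega\bigl((A\nabla u+bu)\cdot\nabla v
    +(c\cdot\nabla u+du)v\bigr)\dx x+\int_{\partial\Omega}\beta uv\dx\sigma .
\end{equation}
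A \emph{solution} of \eqref{eq:formal} is a function $u\in H^1(\Omega)$ such
that
\begin{equation}\label{eq:weak}
  \form(u,v)=\int_\Omega(f_0v+f\cdot\nabla v)\dx x
    +\int_{\partial\Omega}gv\dx\sigma
  \quad\text{for all }v\in\Cont^1(\overline\Omega).
\end{equation}

We use the following standard facts, see \cite[Chapter~2]{Nec12}. The space
$\Cont^1(\overline\Omega)$ is dense in $W^{1,r}(\Omega)$ for $1\le r<\infty$,
the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact, and
\begin{equation}\label{eq:sobolev}
  \|v\|_{r^*}+\|v\|_{L^{(N-1)r/(N-r)}(\partial\Omega)}
  \le C\|v\|_{W^{1,r}(\Omega)}\qquad(1\le r<N).
\end{equation}
We also use the chain rule in $H^1$ for bi-Lipschitz changes of variables
\cite[Theorem~2.2.2]{Zie89}, and for $\Phi(u)$ with $\Phi$ Lipschitz and
piecewise $\Cont^1$ \cite[Theorem~7.8]{GT01}. The trace of $\Phi(u)$ is
$\Phi(u|_{\partial\Omega})$.

We norm $W^{1,r}(\Omega)$ by $\|(v,\nabla v)\|_r$, and for $2\le p\le\infty$ we
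denote the dual of $W^{1,p'}(\Omega)$ by $\W_p$. Since $p'\le2$, the space
$\W_p$ embeds continuously into $\W_2=H^1(\Omega)'$.

\begin{lemma}\label{lem:dual}
For every $F\in\W_p$ there is $(h_0,h)\in L^p(\Omega;\R\times\R^N)$ of norm
$\|F\|_{\W_p}$ such that $F(v)=\int_\Omega(h_0v+h\cdot\nabla v)\dx x$ for all
$v\in W^{1,p'}(\Omega)$.
\end{lemma}
\begin{proof}
The map $v\mapsto(v,\nabla v)$ is an isometry into
$L^{p'}(\Omega;\R\times\R^N)$. Extend $F$ to this space by the Hahn--Banach
theorem and use $(L^{p'})'=L^p$, which holds since $1\le p'<\infty$.
\end{proof}

Finally, we state the interior estimate.

\begin{theorem}[{\cite[Theorem~8.24]{GT01}}]\label{thm:interior}
Let $D\subset\R^N$ be a bounded domain, $D'\Subset D$ and $N<p<\infty$. Let
$A,b,c,d$ be bounded and measurable on $D$, with $A$ strictly elliptic. There
are $\gamma\in(0,1)$ and $C$ such that, whenever
$(h_0,h)\in L^p(D;\R\times\R^N)$ and $u\in H^1(D)$ satisfy
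\[
  \int_D\bigl((A\nabla u+bu-h)\cdot\nabla\phi
  +(c\cdot\nabla u+du-h_0)\phi\bigr)\dx x=0
  \quad\text{for all }\phi\in\Cont_c^\infty(D),
\]
we have $\|u\|_{\Cont^{0,\gamma}(D')}\le
C(\|u\|_{L^2(D)}+\|(h_0,h)\|_{L^p(D)})$.
\end{theorem}

Here and below, an estimate includes the assertion that (a representative of)
$u$ belongs to the spaces on its left-hand side.

\section{Elliptic Problems}\label{sec:elliptic}

\subsection{Neumann boundary conditions}\label{sec:neumann}
In this subsection $\beta=0$. Given $2\le p<\infty$ and $F\in\W_p$, we consider
functions $u\in H^1(\Omega)$ with
\begin{equation}\label{eq:abstract}
  \form(u,v)=F(v)\quad\text{for all }v\in H^1(\Omega).
\end{equation}
With $(h_0,h)$ from Lemma~\ref{lem:dual}, this equation reads
\begin{equation}\label{eq:XY}
  \int_\Omega(X\cdot\nabla v+Yv)\dx x=0,\qquad
  X=A\nabla u+bu-h,\quad Y=c\cdot\nabla u+du-h_0 .
\end{equation}

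\begin{proposition}\label{prop:holder}
Let $N<p<\infty$. There is $\gamma>0$ such that \eqref{eq:abstract} implies
\[
  \|u\|_{\Cont^{0,\gamma}(\Omega)}\le C\bigl(\|u\|_2+\|F\|_{\W_p}\bigr).
\]
\end{proposition}
\begin{proof}
Let $z\in\partial\Omega$. There are an orthogonal matrix $O$, a Lipschitz
function $\psi\colon\R^{N-1}\to\R$ with $\psi(0)=0$ and a cylinder
$Q=B(0,r)\times(-r,r)$ such that the bi-Lipschitz map
$\Psi(y,s)=z+O(y,\psi(y)+s)$ satisfies $\Omega\cap\Psi(Q)=\Psi(Q_+)$. Here
$Q_\pm=\{(y,s)\in Q:\pm s>0\}$. Define
\[
  P(y,s)=\Psi(y,|s|),\qquad J=P',\qquad \tilde u=u\circ P .
\]
Then $P$ is a bi-Lipschitz map from each of $Q_+$ and $Q_-$ onto
$\Omega\cap\Psi(Q)$, the matrices $J$ and $J^{-1}$ are bounded, and
$|\det J|=1$. As the even extension of $u\circ\Psi\in H^1(Q_+)$, the function
$\tilde u$ lies in $H^1(Q)$ \cite[Lemma~9.2]{Bre11}. Moreover,
$(\nabla u)\circ P=J^{-T}\nabla\tilde u$.

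For $\phi\in\Cont_c^\infty(Q)$, the formula $v_\pm(\Psi(y,s))=\phi(y,\pm s)$
defines two Lipschitz functions with compact support in $\Psi(Q)$, and
$v_\pm\circ P=\phi$ on $Q_\pm$. We insert $v_\pm$ into \eqref{eq:XY}, transform
the integral to $Q_\pm$ by means of $P$, and add the two results:
\[
  \int_Q\bigl(J^{-1}(X\circ P)\cdot\nabla\phi+(Y\circ P)\phi\bigr)\dx x=0 .
\]
This is the equation of Theorem~\ref{thm:interior} for $\tilde u$, with the
bounded coefficients
\[
  \tilde A=J^{-1}(A\circ P)J^{-T},\quad \tilde b=J^{-1}(b\circ P),\quad
  \tilde c=J^{-1}(c\circ P),\quad \tilde d=d\circ P
\]
and the data $(h_0\circ P,J^{-1}(h\circ P))$, whose norm in $L^p(Q)$ is at most
$C\|F\|_{\W_p}$. It is strictly elliptic because
$\tilde A\xi\cdot\xi\ge\alpha|J^{-T}\xi|^2\ge\alpha\|J\|_\infty^{-2}|\xi|^2$.
Theorem~\ref{thm:interior} with $D'=\frac12Q$ therefore gives the claimed
estimate on $\Omega\cap\Psi(\frac12Q)$, where $u=\tilde u\circ\Psi^{-1}$.

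On balls $B\Subset\Omega$ the theorem applies to $u$ itself. Finitely many such
balls and sets $\Psi(\frac12Q)$ cover $\overline\Omega$; in particular we obtain
the bound for $\|u\|_\infty$. Let $\gamma$ be the least of the corresponding
exponents and $\delta$ a Lebesgue number of the cover. Points $x,x'\in\Omega$
with $|x-x'|<\delta$ lie in a common member of the cover, and for all other
pairs $|u(x)-u(x')|\le2\delta^{-\gamma}\|u\|_\infty|x-x'|^\gamma$.
\end{proof}

\begin{proposition}\label{prop:Lp}
Let $2\le p<N$. Then \eqref{eq:abstract} implies
\[
  \|u\|_{p^*}+\|u\|_{L^{(N-1)p/(N-p)}(\partial\Omega)}
  \le C\bigl(\|u\|_2+\|F\|_{\W_p}\bigr).
\]
\end{proposition}
\begin{proof}
Put $H=|(h_0,h)|$. By homogeneity we may assume $\|u\|_2+\|H\|_p=1$. Let
$m=p^*/2^*\ge1$, and for $M>0$ let
\[
  \rho=\min\{|u|,M\}^{m-1},\qquad w=\rho u,\qquad v=\rho^2u,
\]
where $\rho=1$ if $m=1$. By the chain rule $v,w\in H^1(\Omega)$,
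$|\nabla w|\le m\rho|\nabla u|$, and $\nabla v=\theta\rho^2\nabla u$ for a
function $\theta$ with values in $\{1,2m-1\}$. Hence \eqref{eq:XY} gives
\[
  \alpha\int_\Omega\rho^2|\nabla u|^2\dx x
  \le\int_\Omega A\nabla u\cdot\nabla v\dx x
  \le C\int_\Omega\rho^2(|u|+H)(|\nabla u|+|u|)\dx x .
\]
Here and below $C$ does not depend on $M$. All integrals are finite since
$\rho$ is bounded, so Young's inequality yields
\begin{equation}\label{eq:energy}
  \|w\|_{H^1}\le C\bigl(\|w\|_2+\|\rho H\|_2\bigr).
\end{equation}

We apply H\"older's inequality to both terms on the right. From
$\rho\le|w|^{1-1/m}$ and
$\frac12-\frac1p=\frac1{2^*}-\frac1{p^*}=(1-\frac1m)\frac1{2^*}$ we get
\[
  \|\rho H\|_2\le\|H\|_p\|w\|_{2^*}^{1-1/m}\le\|w\|_{2^*}^{1-1/m}.
\]
Define $\tau\in[0,1)$ by $\frac12=(1-\tau)\frac m2+\frac\tau{2^*}$. Since
$|w|\le|u|^m$, we have $|w|\le|u|^{m(1-\tau)}|w|^\tau$ and thus
\[
  \|w\|_2\le\|u\|_2^{m(1-\tau)}\|w\|_{2^*}^\tau\le\|w\|_{2^*}^\tau .
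\]
Now \eqref{eq:energy} and \eqref{eq:sobolev} show that
$\|w\|_{H^1}\le C(\|w\|_{H^1}^\tau+\|w\|_{H^1}^{1-1/m})$. Both exponents are
less than $1$, so $\|w\|_{H^1}\le C$. By \eqref{eq:sobolev} again,
\[
  \int_\Omega|w|^{2^*}\dx x
  +\int_{\partial\Omega}|w|^{2^*(N-1)/N}\dx\sigma\le C .
\]
As $M\to\infty$, $|w|$ increases to $|u|^m$ on $\Omega$ and on
$\partial\Omega$. Since $m2^*=p^*$, the claim follows by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:unique}
Assume that $\form(u,\cdot)=0$ only for $u=0$. Then \eqref{eq:abstract} implies
$\|u\|_2\le C\|F\|_{\W_p}$.
\end{lemma}
\begin{proof}
Otherwise there are $u_n\in H^1(\Omega)$ with $\|u_n\|_2=1$ and
$\form(u_n,\cdot)\to0$ in $H^1(\Omega)'$. By ellipticity and Young's
inequality,
\begin{equation}\label{eq:garding}
  \tfrac\alpha2\|v\|_{H^1}^2\le\form(v,v)+C\|v\|_2^2
  \quad\text{for all }v\in H^1(\Omega).
\end{equation}
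So $(u_n)$ is bounded in $H^1(\Omega)$, and a subsequence converges weakly in
$H^1(\Omega)$ and strongly in $L^2(\Omega)$. The limit $u$ satisfies
$\|u\|_2=1$ and $\form(u,\cdot)=0$, a contradiction.
\end{proof}

\subsection{Robin boundary conditions}
Now let $\beta\in L^\infty(\partial\Omega)$ be arbitrary. This produces no new
forms.

\begin{lemma}\label{lem:absorb}
There is $(k_0,k)\in L^\infty(\Omega;\R\times\R^N)$ such that the form $\form$
remains the same when $(A,b,c,d,\beta)$ is replaced by $(A,b+k,c+k,d+k_0,0)$.
\end{lemma}
\begin{proof}
By \eqref{eq:sobolev} with $r=1$, the functional
$w\mapsto\int_{\partial\Omega}\beta w\dx\sigma$ belongs to $\W_\infty$. Let
$(k_0,k)$ represent it as in Lemma~\ref{lem:dual}. For
$u,v\in\Cont^1(\overline\Omega)$ we take $w=uv$ and obtain
\[
  \int_{\partial\Omega}\beta uv\dx\sigma
  =\int_\Omega\bigl(uk\cdot\nabla v+(k\cdot\nabla u+k_0u)v\bigr)\dx x .
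\]
Both sides are continuous on $H^1(\Omega)\times H^1(\Omega)$, so they agree
there.
\end{proof}

The results of Section~\ref{sec:neumann} are statements about the form $\form$
alone. Hence \emph{Propositions~\ref{prop:holder} and~\ref{prop:Lp},
Lemma~\ref{lem:unique} and \eqref{eq:garding} hold for every $\beta$}. To reach
\cite[Theorem~3.14]{Nit11} it remains to match the exponents. The endpoint
$\eps=0$ for $q<N/2$, which is not part of that statement, comes at no extra
cost.

\begin{theorem}\label{thm:main}
Let $\frac{2N}{N+2}\le q\le\frac N2$ and $\eps>0$; if $q<\frac N2$, then
$\eps=0$ is also allowed. There are $\gamma>0$ and $C$ such that, for all data
$f_0$, $f=(f_1,\dots,f_N)$ and $g$ with
\[
  K:=\|f_0\|_{L^{q+\eps}(\Omega)}
  +\sum_{j=1}^N\|f_j\|_{L^{Nq/(N-q)+\eps}(\Omega)}
  +\|g\|_{L^{(N-1)q/(N-q)+\eps}(\partial\Omega)}<\infty,
\]
every solution $u\in H^1(\Omega)$ of \eqref{eq:weak} has the following
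properties.
\begin{enumerate}[(i)]
\item If $q<N/2$, then
\[
  \|u\|_{L^{Nq/(N-2q)}(\Omega)}+\|u\|_{L^{(N-1)q/(N-2q)}(\partial\Omega)}
  \le C\bigl(\|u\|_{L^2(\Omega)}+K\bigr).
\]
\item If $q=N/2$, then
$\|u\|_{\Cont^{0,\gamma}(\Omega)}\le C\bigl(\|u\|_{L^2(\Omega)}+K\bigr)$.
\item If the solution is unique, then (i) and (ii) hold with $CK$ as the
right-hand side.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F(v)$ be the right-hand side of \eqref{eq:weak}, and let $2\le p<\infty$
satisfy $p'<N$. The exponents dual to those on the left of \eqref{eq:sobolev}
for $r=p'$ are $Np/(N+p)$ and $(N-1)p/N$. So by H\"older's inequality
\begin{equation}\label{eq:data}
  \|F\|_{\W_p}\le C\bigl(\|f_0\|_{Np/(N+p)}+\|f\|_p
  +\|g\|_{L^{(N-1)p/N}(\partial\Omega)}\bigr).
\end{equation}
If this is finite, then \eqref{eq:weak} implies \eqref{eq:abstract} by density.
At $p=q^*$ the three exponents in \eqref{eq:data} equal $q$, $Nq/(N-q)$ and
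$(N-1)q/(N-q)$.

If $q<N/2$, take $p=q^*$. Then $p'\le2\le p<N$ and $\|F\|_{\W_p}\le CK$. Since
$p/(N-p)=q/(N-2q)$, Proposition~\ref{prop:Lp} gives (i).

If $q=N/2$, then $q^*=N$. Take $p>N$ so close to $N$ that the three exponents
exceed their values at $p=N$ by at most $\eps$. Then $p'<2\le N$ and
$\|F\|_{\W_p}\le CK$, and Proposition~\ref{prop:holder} gives (ii).

If the solution is unique, then the homogeneous problem has only the trivial
solution. Lemma~\ref{lem:unique} yields $\|u\|_2\le CK$, which proves (iii).
\end{proof}

\section{Parabolic Problems}\label{sec:parabolic}

We treat both boundary conditions at once. Let $\mu$ be the measure on
$\overline\Omega$ given by $\mathrm{d}x$ for Robin conditions and by
$\mathrm{d}x+\mathrm{d}\sigma$ for Wentzell--Robin conditions. With boundary
values given by the trace, $H^1(\Omega)$ is a dense subspace of $L^2(\mu)$. Let
$\A$ be the operator on $L^2(\mu)$ associated with $\form$. By
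\eqref{eq:garding} we can fix $\omega$ such that
\[
  \form_\omega(u,v)=\form(u,v)+\omega\int uv\dx\mu
\]
is coercive on $H^1(\Omega)$. Hence $-\A$ generates a holomorphic
$\Cont_0$-semigroup $(T(t))_{t\ge0}$ on $L^2(\mu)$, which is positive because
$\form(u^+,u^-)=0$ for all $u\in H^1(\Omega)$
\cite[Section~1.4 and Theorem~2.6]{Ouh05}. The form $\form_\omega$ is again of
type \eqref{eq:form}, so Section~\ref{sec:elliptic} applies to it.

\begin{theorem}
In both cases $(T(t))_{t\ge0}$ restricts to a positive $\Cont_0$-semigroup on
$\Cont(\overline\Omega)$, and the restricted operators are compact for $t>0$.
\end{theorem}
\begin{proof}
Let $R=(\omega+\A)^{-1}$. The first step follows \cite{Nit11}. Apply
\eqref{eq:data} and Propositions~\ref{prop:holder} and~\ref{prop:Lp} with
$p=Nr/(N-1)$, noting that $Np/(N+p)\le r$ if $p\ge2$. We find that $R$ maps
$L^2(\mu)\cap L^r(\mu)$ into a H\"older space if $r>N-1$, and into
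$L^{\tilde r}(\mu)$ with $\frac1{\tilde r}=\frac1r-\frac1{N-1}$ if
$\frac{2(N-1)}N\le r<N-1$. Start with $r=2$, and lower $r$ slightly should it
hit $N-1$. After finitely many steps we get
$R^nL^2(\mu)\subset\Cont^{0,\gamma}(\Omega)$. By the closed graph theorem,
$T(t)=R^n(\omega+\A)^nT(t)$ is bounded from $L^2(\mu)$ to
$\Cont^{0,\gamma}(\Omega)$ for $t>0$. It therefore acts compactly on
$\Cont(\overline\Omega)$.

Next we show that $R\Cont(\overline\Omega)$ is dense in
$\Cont(\overline\Omega)$. Fix $N<p<\infty$. By the Lax--Milgram theorem,
Proposition~\ref{prop:holder} and Lemma~\ref{lem:unique}, the equation
$\form_\omega(SF,\cdot)=F$ defines a bounded operator
$S\colon\W_p\to\Cont(\overline\Omega)$. Its range contains
$\Cont^1(\overline\Omega)$, since $\form_\omega(\phi,\cdot)\in\W_p$ for
$\phi\in\Cont^1(\overline\Omega)$. The functionals
$F_\phi(v)=\int\phi v\dx\mu$ with $\phi\in\Cont(\overline\Omega)$ separate the
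points of the reflexive space $W^{1,p'}(\Omega)$, so they are dense in $\W_p$.
As $SF_\phi=R\phi$, the density follows.

We conclude with the standard argument for positive semigroups on spaces with
an order unit, compare \cite{ACK82}. By density there is
$\eta\in R\Cont(\overline\Omega)$ with $1\le\eta\le2$. Then
$\kappa=\|\A\eta\|_\infty$ is finite and $(\kappa+\A)\eta\ge0$. Thus
\[
  \tfrac{\mathrm{d}}{\mathrm{d}t}\,e^{-\kappa t}T(t)\eta
  =-e^{-\kappa t}T(t)(\kappa+\A)\eta\le0
\]
in $L^2(\mu)$, and so
$|T(t)u|\le\|u\|_\infty T(t)\eta\le2e^{\kappa t}\|u\|_\infty$ for all
$u\in\Cont(\overline\Omega)$. For $u\in R\Cont(\overline\Omega)$, the identity
$T(t)u-u=-\int_0^tT(s)\A u\dx s$ in $L^2(\mu)$ now gives
$\|T(t)u-u\|_\infty\le2te^{\kappa t}\|\A u\|_\infty\to0$ as $t\to0$. Strong
continuity on $\Cont(\overline\Omega)$ follows by density.
\end{proof}

\end{document}
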